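# Berkovich spaces over ℤ: compact manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare compact Berkovich spaces over ℤ with projective schemes. Such a space is dominated by a projective scheme exactly when the trajectories of the flow $|\cdot|\mapsto|\cdot|^t$ converge. This can fail for smooth spaces, in every relative dimension at least 2, and even when the complex fibre is simply connected. In relative dimension 2, the minimal model of the complex fibre is a projective surface or a Kato surface that is not an Enoki surface. Over the hybrid field ℂ, all these surfaces occur.

**Contents.** Introduction · 1. The flow · 2. Algebraicity: criterion by fibres · 3. Euler characteristic · 4. Surfaces · 5. Toroidal manifolds · 6. Fundamental groups

## Introduction

Much of complex geometry compares compact manifolds with algebraic varieties. The theorems of Chow, Kodaira and Moishezon say when the two agree, and the classification of surfaces describes what else exists. V. Berkovich's analytic spaces over a Banach ring [Berk90] allow the same comparison over ℤ. A space over ℤ has a complex fibre, a $p$-adic fibre for each $p$, and fibres over the trivially valued fields $\mathbb Q$ and $\mathbb F_p$. The foundations are due to J. Poineau and T. Lemanissier [Poi10, LP24], and étale and smooth morphisms to D. Berger [Berg23].

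One can therefore ask what the *compact manifolds* over ℤ are, meaning the compact spaces that are smooth over the base. To our knowledge, all previous examples come from algebraic geometry. One might expect no others, since GAGA over a trivially valued field does not even require properness [Berk90, §3.5]. Smooth proper ℤ-schemes are themselves scarce; see [Fon85] and, for surfaces, [BMP26].

In this article we show that non-algebraic compact manifolds over ℤ exist, identify the exact obstruction to algebraicity, and treat the case of surfaces. The base $\mathcal A$ is the ring of integers of a number field, a trivially valued field, or $\mathbb C^{\rm hyb}$, the field ℂ normed by the maximum of its usual and trivial absolute values.

Section 1 introduces the flow $x\mapsto x^t$, which raises seminorms to a power. Section 2 relates it to the following notion.

**Definition.** A compact $\mathcal A$-analytic space is *Moishezon* if it is the image of a morphism from the analytification of a projective $\mathcal A$-scheme.

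This is the sense in which we use the word algebraic. We do not construct an underlying algebraic space.

**Theorem** (Theorem 2.4). *For a compact $\mathcal A$-analytic space $X$, the following are equivalent: $X$ is Moishezon; its trivially valued fibres are Moishezon; for every point $x$ of these fibres, $x^t$ converges as $t\to\infty$.*

Section 3 proves a Poincaré–Hopf formula for the flow. In Section 4 we combine these tools to treat surfaces.

**Theorem** (Theorem 4.1, Corollary 4.6). *A minimal compact complex surface is the complex fibre of a compact $\mathbb C^{\rm hyb}$-manifold if and only if it is projective or is a Kato surface that is not an Enoki surface. If a connected surface is a complex fibre of a compact manifold over a ring of integers, its minimal model is on this list.*

The proof uses [DOT03]. It does not use the global spherical shell conjecture, a proof of which is announced in [OAI26]. The closest earlier work we know is [FFR20], which relates Kato surfaces to self-similar non-archimedean links.

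Section 5 attaches a compact ℤ-manifold to certain integral affine manifolds. It extends complex toric constructions going back to Inoue and Hirzebruch [Tsu87, San89, BO15], and glues along an affine structure as in [KS06]. Section 6 applies it to arithmetic groups.

**Theorem** (Corollary 6.2, Theorems 6.4 and 6.5).

1. *For each $n\ge2$, there is a compact ℤ-manifold of relative dimension $n$ whose complex fibre has fundamental group ℤ. It is not Moishezon.*
2. *There is a compact ℤ-manifold whose complex fibre is simply connected and not Moishezon.*
3. *For each finitely presented group $G$, there are an integer $N\ge1$ and a smooth proper space over $(\operatorname{Spec}\mathbb Z[1/N])^{\rm an}$ whose complex fibre has fundamental group $G\times\mathbb Z$.*

The last statement uses the orbifolds of D. Panov and A. Petrunin, and follows their proof of Taubes' theorem [PP12].

## 1. The flow

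This section sets up the flow and describes analytic functions near an ultrametric point. Lemmas 1.1 and 1.2 essentially follow [Poi10, §1.3] and [Poi25, §2].

Compact spaces are Hausdorff. Schemes are separated and of finite type over $\mathcal A$, and $\rho:W^{\rm an}\to W$ is the canonical map. We write $\mathbb A^n$ for analytic affine space. Every nonzero element of $\mathcal A$ has norm at least 1.

We use the following results of [LP24]:

- Morphisms to $\mathbb A^n$ correspond to $n$-tuples of functions, and $\mathbb A^n\to\mathcal M(\mathcal A)$ is open.
- Rückert's Nullstellensatz holds, and $\rho$ is flat.
- Coherent sheaves on a closed polydisc have no higher cohomology. A function near the closed polydisc of radii $s$ is a series $\sum a_\alpha T^\alpha$ with $a_\alpha\in\mathcal A$ and $\sum\|a_\alpha\|s^\alpha<\infty$.

The second item gives an *identity principle*. Let $W$ be integral, $W^\circ\subset W$ dense open and $O\subset W^{\rm an}$ open. A nonzero regular function is not a zero divisor on $W^{\rm an}$. Hence $O\cap(W^\circ)^{\rm an}$ is dense in $O$, and a function on $O$, or a morphism from $O$ to a Hausdorff space, is determined by its restriction to this subset.

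From [Berg23] we use that étale morphisms are open and stable under base change and analytification, and that an étale morphism with trivial residue extension at a point is a local isomorphism there.

For $x\in\mathbb A^n$, put $\varepsilon(x)=\log_2\max(1,|2|_x)$ and $I_x=\{t>0: t\varepsilon(x)\le1\}$. For $t\in I_x$, the seminorm $|\cdot|_x^t$ is a point $x^t$, and $\mathcal H(x^t)=\mathcal H(x)$ as fields. A *basic* open set is defined by finitely many inequalities $a<|P|<b$. Each trajectory meets it along an interval of times. The *saturation* of a set is the union of the trajectories that meet it.

**Lemma 1.1.** *The pull-back of $\mathcal O$ by $t\mapsto x^t$ is a constant sheaf on $I_x$, and its sections satisfy $f(x^t)=f(x)$.*

*Proof.* Let $f$ be a uniform limit of rational functions on a compact neighbourhood $K$ of $x$. The set
$$K_t=\{y^\tau: y\in K,\ \tau\in I_y\cap[t/2,2t]\}$$
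is a neighbourhood of $x^t$. Indeed, if $z$ is near $x^t$ and $\tau=\max(t,\varepsilon(z))$, then $z^{1/\tau}$ is near $x$. The same rational functions have no pole on $K_t$ and converge uniformly there. This gives an isomorphism $\mathcal O_x\simeq\mathcal O_{x^t}$. For $t$ near 1, it sends the germ of $f$ at $x$ to its germ at $x^t$. ∎

It follows that closed analytic subspaces are locally stable under the flow and that morphisms commute with it. So every $\mathcal A$-analytic space has a local flow. On a compact space, $x^t$ is defined for all $t\in I_x$.

**Lemma 1.2.** *Let $X$ be compact and $W$ an affine scheme. A germ of morphism $W^{\rm an}\to X$ continues uniquely along its trajectory. A morphism to $X$ from a basic open subset of $W^{\rm an}$ extends uniquely to the saturation of that subset, which is open.*

*Proof.* In a chart of $X$, the germ is a tuple of functions satisfying some equations. Lemma 1.1 continues both the functions and the equations. The image follows a trajectory of $X$, which is defined on the same interval, so we can pass from chart to chart.

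Starting from a basic open set, we obtain one germ at each point of the saturation. Continuation along a compact segment uses finitely many local morphisms, which also serve for nearby segments. So these germs form a morphism. Openness was seen in the proof of Lemma 1.1. ∎

**Definition 1.3.** A point $x$ is *stationary* if it is fixed by the flow, that is, if $\mathcal H(x)$ is trivially valued. These points form a closed set $X^{\rm st}$.

We identify $(W^{\rm an})^{\rm st}$ with $W$, equipped with its constructible topology. In particular, $X^{\rm st}$ is totally disconnected for every compact $X$. In $W^{\rm an}$, we have $x^t\to\rho(x)$ as $t\to0$. If $W$ is projective and $x$ is ultrametric, $x^t$ tends to the centre of $x$ as $t\to\infty$.

**Lemma 1.4.** *Let $X$ be compact and $x\in X$ ultrametric with discrete value group. Then $x^t$ converges as $t\to\infty$.*

*Proof.* The absolute values at $x^t$ lie in $r^{t\mathbb Z}\cup\{0\}$ for a fixed $r$. So every limit point is stationary. The limit set is connected, hence is a point. ∎

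**Lemma 1.5.** *Let $W$ be an integral affine scheme and $z\in W^{\rm an}$ ultrametric. Let $f_1,\dots,f_n$ be functions on a neighbourhood of $z$. There exist*

- *elements $r_1,\dots,r_n,u_1,\dots,u_m$ of $\mathcal O_{W,\rho(z)}$,*
- *an open polydisc $\mathbb D\subset\mathbb A^m$ of radii at most 1, and series $F_i$ over $\mathcal A$ without constant term that converge on $\mathbb D$,*
- *a smaller neighbourhood $N$ of $z$ and a dense open $W^\circ\subset W$,*

*such that:*

*i) $u(N)\subset\mathbb D$, and $f_i=r_i+F_i(u)$ on $N$;*

*ii) if $x\in(W^\circ)^{\rm an}$ and $u(x)\in\mathbb D$, then $x^t\in N$ for some $t\le1$.*

*Proof.* After shrinking $W$ around $\rho(z)$, we can choose nonzero generators $q_1,\dots,q_M$ of $\mathcal O(W)$ and radii $s_j>|q_j(z)|$ such that $\{|q_j|\le s_j\ \forall j\}$ lies in the given neighbourhood. By the vanishing of cohomology, each $f_i$ lifts to the closed polydisc. So it is a series $\sum a_\alpha q^\alpha$ with $\sum\|a_\alpha\|s^\alpha<\infty$.

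Choose $\theta\in(0,1)$ and $b\in\mathbb Z^M$ with $|q_j(z)|<\theta^{b_j}<s_j$, and put $N=\{|q_j|<\theta^{b_j}\ \forall j\}$. Since nonzero coefficients have norm at least 1, only finitely many terms have $\langle b,\alpha\rangle\le0$. Let $r_i$ be their sum.

The monoid $\{\alpha\in\mathbb N^M:\langle b,\alpha\rangle\ge0\}$ has finitely many nonzero generators $\alpha_1,\dots,\alpha_m$. Put $u_k=q^{\alpha_k}$, and give $\mathbb D$ the radii $\theta^{\langle b,\alpha_k\rangle}$. Rewriting the remaining terms as monomials in $u$ gives i).

Let $W^\circ$ be the locus where all $q_j$ are invertible. For $x$ as in ii), put $v_j=\log_\theta|q_j(x)|$. Then $\langle v-b,\alpha_k\rangle>0$ for all $k$, so $v-b$ is interior to the dual cone $\mathbb R_{\ge0}^M+\mathbb R_{\ge0}b$. Write $v-b=\lambda b+\mu$ with $\lambda\ge0$ and all $\mu_j>0$. Then $t=1/(1+\lambda)$ works. ∎

**Corollary 1.6.** *Let $X$ be compact and $\xi\in X^{\rm st}$. There are an integral affine scheme $V$ with generic point $\eta$, and an injective morphism $g:V^{\rm an}\to X$ that is an immersion near $\eta$ and sends $\eta$ to $\xi$. Moreover, $\xi$ has a neighbourhood $U$ such that every $x$ with $x^t\in U$ for all $t\le1$ lies in $g(V^{\rm an})$.*

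We call $g$ a *stratum* through $\xi$.

*Proof.* Embed a neighbourhood of $\xi$ in $\mathbb A^n$. Let $V$ be the closure of $\rho(\xi)$, with equations $e_i$. Apply Lemma 1.5 at $\eta$. The $u_k$ are zero, so $\mathcal O_{V^{\rm an},\eta}$ is the function field of $V$. The equations of $X$ vanish at $\xi$, hence on a basic neighbourhood of $\eta$ in $V^{\rm an}$.

After shrinking $V$, every trajectory of $V^{\rm an}$ stays in this neighbourhood for small $t$. Lemma 1.2 then gives $g$, and flowing towards $t=0$ shows that it is injective. Finally, take $U$ small and contained in $\{|e_i|<1/2\ \forall i\}$. If $|e_i(x)|^t<1/2$ for all $t\le1$, then $e_i(x)=0$. ∎

## 2. Algebraicity: criterion by fibres

We now show that convergence of the flow acts as a valuative criterion for extending morphisms. In this section $X$ is compact.

Let $W$ be an integral scheme and $g:\mathcal V\to X$ a morphism on a saturated open subset of $W^{\rm an}$. Let $W'$ be birational to $W$ and let $w\in W'$. We say that $g$ *extends at $w$* if there are a neighbourhood $O$ of the stationary point $w$, a morphism $h:O\to X$, and a common dense open $W^\circ$ of $W$ and $W'$, such that $O\cap(W^\circ)^{\rm an}\subset\mathcal V$ and $h=g$ on this set.

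**Lemma 2.1.** *Let $z\in\mathcal V$ be ultrametric, and suppose that $g(z)^t$ converges as $t\to\infty$. There is a finitely generated $\mathcal A$-algebra $B\subset\mathcal O_{W,\rho(z)}$, on which $|\cdot|_z\le1$, such that $g$ extends at $w\in W'$ whenever*
$$B\subset\mathcal O_{W',w}\quad\text{and}\quad \mathfrak m_w\cap B=\{\beta\in B:|\beta|_z<1\}.$$

*Proof.* Let $\xi$ be the limit. Embed a neighbourhood $U$ of $\xi$ as a closed subspace of a basic open set $\mathcal U\subset\mathbb A^n$. Moving $z$ along its trajectory, we may assume that $g(z)^t\in U$ for all $t\ge1$.

Apply Lemma 1.5 to the coordinates $f_i$ of $g$, with $g(N)\subset U$. We have $|f_i(z)|\le1$, $|u_k(z)|<1$ and $|F_i(u)(z)|<1$. So $|\cdot|_z\le1$ on $B=\mathcal A[r,u]$.

For $w$ as in the statement, $u(w)=0$. Thus $h=r+F(u)$ defines a morphism to $\mathbb A^n$ near $w$. For a polynomial $P$,
$$P(r)(w)=0\iff|P(r)|_z<1\iff|P(f)|_z<1\iff P(\xi)=0.$$
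Hence $h(w)=\xi$, and $O=\{u\in\mathbb D,\ h\in\mathcal U\}$ is a neighbourhood of $w$.

Shrink $W^\circ$ so that it is open in both models, and let $x\in O\cap(W^\circ)^{\rm an}$. Then $x^t\in N$ for some $t\le1$, so $x\in\mathcal V$. Since $\mathbb D$ and $\mathcal U$ are basic, the segment from $x^t$ to $x$ lies in $O$. The germs of $h$ and $g$ agree at $x^t$, hence at $x$. By the identity principle, $h$ satisfies the equations of $U$ on all of $O$. ∎

**Proposition 2.2.** *Suppose that every ultrametric trajectory of $X$ converges as $t\to\infty$. Let $V$ be an integral affine scheme and $g:V^{\rm an}\to X$ a morphism. There are a projective model $W$ of $V$ and a morphism $W^{\rm an}\to X$ that agrees with $g$ over a dense open subscheme. Its image contains $g(V^{\rm an})$.*

*Proof.* Let $R$ be a valuation ring of the function field of $V$ that contains the image of $\mathcal A$. It has finite rank. We show by induction on the rank that $g$ extends at the centre of $R$ on some projective model. Rank 0 is clear.

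Let $R_1\supset R$ have rank one less. By induction, $g$ extends at the centre $w_1$ of $R_1$ on a model $W$. By Lemma 1.2, it extends to a saturated neighbourhood $\mathcal V$ of $w_1$. The image of $R$ in the residue field of $R_1$ has rank one, and defines an ultrametric point $z$ with $\rho(z)=w_1$. Since $z^t\to w_1$ as $t\to0$, we have $z\in\mathcal V$.

The algebra $B$ of Lemma 2.1 lies in $R$, and $\mathfrak m_R\cap B=\{|\cdot|_z<1\}$. Any projective model on which $B$ is regular at the centre of $R$ completes the induction.

Extending at a point is an open condition for the constructible topology, and the Riemann–Zariski space is compact for that topology. So there is a model $W$ at every point of which $g$ extends. By Lemma 1.2, the extensions spread to saturated open sets, and these cover $W^{\rm an}$. They glue by the identity principle. The image is closed, so it contains $g(V^{\rm an})$ by density. ∎

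**Lemma 2.3.** *Let $b\in\mathcal M(\mathcal A)$ be stationary and $Y\subset X_b$ a closed analytic subset.*

*i) $Y$ is asymptotically stable in $X_b$ as $t\to\infty$.*

*ii) If the limit set of a trajectory of $X$, at $0$ or at $\infty$, lies in $X_b$ and meets $Y$, then it lies in $Y$.*

*iii) A trajectory of $X_b$ whose limit set at $0$ meets $Y$ lies in $Y$.*

*Proof.* A partition of unity gives a continuous function $d\ge0$ on $X_b$ that is locally comparable to $\max|f_j|$, for local generators $f_j$ of the ideal of $Y$. By Lemma 1.1 and compactness, $d(x^t)\le C\,d(x)^t$ for $t\in[1,4]$. This proves i).

Extend $d$ continuously to $X$. For each small $\delta>0$, there is a neighbourhood $\mathcal W$ of $X_b$ on which $d(x)\le\delta$ implies $d(x^t)\le\delta$ for $t\in[2,4]$. By iteration, the same holds for every $t\ge2$, as long as the trajectory stays in $\mathcal W$.

In ii), the relevant end of the trajectory lies in $\mathcal W$ and visits $\{d\le\delta\}$ at times tending to that end. So it eventually stays in $\{d\le\delta\}$. In iii), the whole trajectory lies in $\{d\le\delta\}$. Now let $\delta\to0$. ∎

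**Theorem 2.4.** *For a compact $\mathcal A$-analytic space $X$, the following are equivalent:*

*i) $X$ is Moishezon;*

*ii) every trajectory converges as $t\to0$, and every ultrametric trajectory converges as $t\to\infty$;*

*iii) for every stationary $b\in\mathcal M(\mathcal A)$, the fibre $X_b$ is Moishezon over $\mathcal H(b)$;*

*iv) for every such $b$, all trajectories of $X_b$ converge as $t\to\infty$.*

*Proof.* We use that, over a field, the image of a proper morphism is a closed analytic subset [Berk90, Proposition 3.3.6].

i) ⇒ iv). Lift the trajectory to a projective scheme.

iv) ⇒ iii). Finitely many strata cover the compact set $X_b^{\rm st}$. By Proposition 2.2 over $\mathcal H(b)$, they lie in the image $Y$ of a projective scheme. The limit set at 0 of a trajectory of $X_b$ is nonempty, compact and invariant. By iv), it contains a stationary point. Lemma 2.3 iii) now gives $Y=X_b$.

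iii) ⇒ ii). Trajectories of $\mathcal M(\mathcal A)$ converge, so each limit set $\Lambda$ lies in some $X_b$ with $b$ stationary. Let $g:W^{\rm an}\to X_b$ be surjective, with $W$ projective over $\mathcal H(b)$. Choose an integral closed subscheme $Z\subset W$ of minimal dimension such that $g(Z^{\rm an})$ meets $\Lambda$. By Lemma 2.3 ii), $\Lambda\subset g(Z^{\rm an})$.

If $z\in Z^{\rm an}$ maps into $\Lambda$, so does its centre. By minimality, this centre is the generic point of $Z$, and so $z$ is that generic point. Hence $\Lambda$ is a single point.

ii) ⇒ i). Cover $X^{\rm st}$ by finitely many neighbourhoods as in Corollary 1.6. Convergence as $t\to0$ shows that the corresponding strata cover $X$. Apply Proposition 2.2 to each of them. ∎

**Corollary 2.5.** *A compact space whose trivially valued fibres have dimension at most 1 is Moishezon.*

*Proof.* Every point of a curve over a trivially valued field has discrete value group. Apply Lemma 1.4 and Theorem 2.4. ∎

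## 3. Euler characteristic

This section computes the fixed point indices of the flow on a manifold.

**Lemma 3.1.** *An ultrametric point $x$ of an $\mathcal A$-manifold $X$ has a neighbourhood isomorphic to an open subset of $W^{\rm an}$, with $W$ a smooth scheme.*

*Proof.* Take an étale map to $\mathbb A^n$, sending $x$ to $y$. By Krasner's lemma, the extension $\mathcal H(x)/\mathcal H(y)$ is defined by a monic polynomial whose coefficients are regular at $\rho(y)$. So there are a scheme $W$, étale over affine space, and a point $x'\in W^{\rm an}$ above $y$ with $\mathcal H(x')\simeq\mathcal H(x)$ over $\mathcal H(y)$. At the corresponding point of $X\times_{\mathbb A^n}W^{\rm an}$, both projections are étale with trivial residue extension. ∎

Over a trivially valued field $k$, call a stationary point $\xi$ of a manifold *generic* if the transcendence degree of $\mathcal H(\xi)/k$ equals the dimension at $\xi$.

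**Proposition 3.2.** *Let $X$ be a compact manifold over a countable trivially valued field of characteristic 0. Its topological Euler characteristic $\chi(X)$ is the number of its generic points. It also equals $\chi(Y)$ for every closed analytic subset $Y\supset X^{\rm st}$.*

*Proof.* The space $X$ is metrizable and finite-dimensional. It is locally contractible by Lemma 3.1 and [HL16, Theorem 14.4.1]. So it is a Euclidean neighbourhood retract, and we may use the fixed point index and the Lefschetz–Hopf theorem [Dol72, Chapter VII]. For $t\ne1$ close to 1, the map $\Phi_t:x\mapsto x^t$ has fixed set $X^{\rm st}$ and total index $\chi(X)$.

Let $K$ be a compact invariant set that is asymptotically stable in the direction of $\Phi_t$. We claim that its index is $\chi(K)$. A Lyapunov function gives a relatively compact neighbourhood $N$ that the flow moves strictly into itself. Its images form a basis of neighbourhoods of $K$, and the inclusions between them are homotopy equivalences. So $N$ has the Čech cohomology of $K$. As $\Phi_t|_N$ is homotopic to the identity, the claim follows from Lefschetz–Hopf.

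For $t>1$, this and Lemma 2.3 give $\chi(X)=\chi(Y)$.

Now take $t<1$. Partition $X^{\rm st}$ into finitely many compact open subsets, each contained in a chart of Lemma 3.1 with $W$ connected. Each is a constructible subset of $W$.

For a nonempty affine open $U\subset W$, the set of points of $U^{\rm an}$ with a centre on $U$ is compact and asymptotically stable as $t\to0$. It is contractible because $U$ is smooth and connected [Thu07, Théorème 3.26]. So $U$, viewed as a set of fixed points, has index 1. By additivity, a constructible subset of $W$ has index 1 if it contains the generic point, and index 0 otherwise. ∎

## 4. Surfaces

In this section we classify complex fibres in relative dimension 2. We take $\mathcal A=\mathbb C^{\rm hyb}$, so that $\mathcal M(\mathcal A)=[0,1]$. The fibre $X_0$ lies over trivially valued ℂ. The flow identifies every other fibre with the complex fibre $X(\mathbb C)=X_1$.

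We recall Kato's construction [Kat78, Dlo84]. Let $\pi$ be a nontrivial composition of point blow-ups above $0\in\mathbb C^2$. Let $\sigma$ be a germ of biholomorphism sending $0$ to a point of $\pi^{-1}(0)$, such that $F=\pi\circ\sigma$ is contracting. Take a small neighbourhood $B$ of $0$ with $F(\overline B)\subset B$. Gluing the two ends of $\pi^{-1}(B)\setminus\sigma(B)$ by $\sigma\circ\pi$ gives a compact surface, which does not depend on $B$. A minimal surface obtained in this way is a *Kato surface*. It is an *Enoki surface* if $dF(0)$ is not nilpotent.

**Theorem 4.1.** *Let $X$ be a compact $\mathbb C^{\rm hyb}$-manifold of relative dimension 2 such that $S=X(\mathbb C)$ is connected. Then $S$ is projective, or its minimal model is a Kato surface that is not an Enoki surface. Conversely, every projective surface and every such Kato surface is the complex fibre of a compact $\mathbb C^{\rm hyb}$-manifold.*

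We use four results of complex geometry.

- **(a)** A compact surface is projective if it contains a curve of positive self-intersection or is dominated by a projective variety. A minimal non-Kähler surface either is of class VII with $b_1=1$ and $b_2>0$, or has no curves other than disjoint smooth elliptic ones [BHPV04].
- **(b)** A holomorphic map from a punctured ball of $\mathbb C^2$ to a compact Kähler manifold extends meromorphically [Siu75].
- **(c)** A minimal class VII surface with $b_2>0$ that contains $b_2$ rational curves is a Kato surface [DOT03].
- **(d)** The universal cover of an Enoki surface is obtained from $\mathbb P^1\times\mathbb C$ by blowing up all the infinitely near points of two smooth formal curves and removing the strict transform of $\{\infty\}\times\mathbb C$ [Eno81, Dlo84].

Call a stationary point $\xi$ *closed* if $\mathcal H(\xi)=\mathbb C$. It has a neighbourhood isomorphic to one of the origin in $\mathbb A^2$. Continuing this chart along the flow gives a section of $X\to[0,1]$ through $\xi$. It identifies $\mathcal O_\xi=\mathbb C\{z_1,z_2\}$ with the local ring of $S$ at the end of that section. Two such sections are equal or disjoint.

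In the next four lemmas, we assume that $S$ is not projective.

**Lemma 4.2.** *The fibre $X_0$ has no generic point.*

*Proof.* Otherwise there is a stratum $g:V^{\rm an}\to X$ with $V$ a smooth surface. Let $W$ be a smooth projective compactification of $V$. Apply Lemmas 1.4 and 2.1 to the divisorial valuation of a boundary curve. They show that $g$ extends at the generic point of that curve, hence at all but finitely many of its closed points.

Continuing to the complex fibre gives a holomorphic map from the complement of a finite set in $W(\mathbb C)$ to $S$. It is injective on $V(\mathbb C)$. The images of two general hyperplane sections are distinct homologous curves that meet. This contradicts (a). ∎

**Lemma 4.3.** *After blowing up finitely many sections, $X^{\rm st}$ is contained in a divisor $\mathcal D$ with the following properties. It has normal crossings in local étale coordinates. Its complex fibre $D$ has smooth components, and every point of $D$ lies on the section of a closed point. The fibre $\mathcal D_0$ is homotopy equivalent to the dual graph $\Delta$ of $D$.*

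*Proof.* Cover $X^{\rm st}$ by strata through finitely many distinct points. By Lemma 4.2 they are points or curves, which we may take smooth. By Lemmas 1.4 and 2.1, the curves extend to their smooth completions. We obtain a morphism $g:C^{\rm an}\to X$, with $C$ smooth and projective, whose image $\mathcal D$ contains $X^{\rm st}$.

Every point of $D=g(C(\mathbb C))$ lies on the section of a closed point. That section is locally $\{z_1=z_2=0\}$, so we can blow it up. The new stationary points lie on the exceptional $\mathbb P^1$, which we add to $C$. The curves of $C$ lift by the same two lemmas. So we may assume that $D$ is a simple normal crossings divisor.

Near a closed point, $\mathcal D$ is parametrized by the same convergent series as $D$, so it has normal crossings. Near any other stationary point, it is a smooth algebraic curve in a chart of Lemma 3.1. Every point of $\mathcal D$ tends to a stationary point as $t\to0$, so $\mathcal D$ has normal crossings everywhere.

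Flowing towards $t=0$ also shows that $g$ is injective outside the sections of the double points. Thus $\mathcal D_0$ is a union of contractible trees, one for each component of $C$, glued according to $\Delta$. ∎

**Lemma 4.4.** *We have $\chi(\Delta)=0$ and $\chi(S)=\sum_E(1-2g_E)$, where $E$ runs over the components of $D$ and $g_E$ is the genus of $E$.*

*Proof.* A finite atlas of $X_0$ and the morphism $g$ involve only countably many complex numbers. So they descend to a countable algebraically closed subfield. Stationary points of the descended space lift to stationary points of $X_0$, so they lie on the descended divisor. The two formulas of Proposition 3.2 give $\chi(\Delta)=0$.

Since $\chi(D)=\chi(\Delta)+\sum(1-2g_E)$, it remains to show that $\chi(S\setminus D)=0$. This number equals $c_2(\Omega^1_S(\log D))$. We construct a nowhere vanishing smooth section of that bundle.

Cover $X_0$ by the interiors of finitely many compact sets $K_i\subset X$. Near each $K_i$, take a reduced equation $f_i$ of $\mathcal D$ with $|f_i|<1$. Away from $\mathcal D$ this means a unit of absolute value less than 1, which exists because no point there is stationary.

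*Claim.* Let $x\in X_0$ and $J=\{i:x\in K_i\}$. There are a relative vector field $\partial$ near $x$, tangent to $\mathcal D$, and integers $a_i\ge1$ such that $|\partial f_i/f_i-a_i|_x<1$ for all $i\in J$.

If $x\in\mathcal D$, let $z_1$ be a coordinate defining a branch through $x$. Then $\partial=z_1\,\partial/\partial z_1$ and $a_i=1$ work.

If $x\notin\mathcal D$, use a chart in $W^{\rm an}$, with $W$ a smooth projective surface. Choose rational functions $\varphi_i$ with $|f_i/\varphi_i-1|_x<1$, and write $f_i/\varphi_i=r_i+F_i(u)$ by Lemma 1.5.

Blowing up closed points of $W$ does not change the germ at $x$. So we may assume that the $r_i$, $u_k$ and $\varphi_i$ are regular at the centre $w$ of $x$. We may also assume that $\mathfrak m_w$ is generated by $z_1,\dots,z_e$, part of a system of étale coordinates, and that each $\varphi_i$ is a unit times a monomial in $z_1,\dots,z_e$. This monomial has degree $a_i\ge1$.

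The field $\partial=\sum_{j\le e}z_j\,\partial/\partial z_j$ maps $\mathcal O_{W,w}$ into $\mathfrak m_w$. Therefore $|\partial\varphi_i/\varphi_i-a_i|_x<1$. Differentiating the series gives $|\partial(f_i/\varphi_i)|_x<1$. The claim follows.

These inequalities persist on a neighbourhood of $x$ that meets no $K_i$ with $i\notin J$. For small $\varepsilon$, the fibre $X_\varepsilon\simeq S$ is covered by such neighbourhoods and by the interiors of the $K_i$. Take a smooth partition of unity $(\psi_i)$ on $X_\varepsilon$ subordinate to these interiors, and put $\alpha=\sum\psi_i\,df_i/f_i$. Locally, $\alpha(\partial)$ has positive real part. So $\alpha$ vanishes nowhere. ∎

**Lemma 4.5.** *The divisor $D$ is nonempty. There are a smooth projective surface $W$ and a non-discrete real valuation $y$ of $\mathbb C(W)$ with the following property. Let $p_0,p_1,\dots$ be the successive infinitely near centres of $y$. For all large $l$, there is a holomorphic map $\gamma_l$ of generic rank 2 from a punctured neighbourhood of $p_l$ to $S$ that is not meromorphic at $p_l$. These maps agree outside the exceptional curves.*

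*Proof.* By (a) and Theorem 2.4, some trajectory of $X_0$ does not converge as $t\to\infty$. Take a chart of Lemma 3.1 at one of its points, with $W$ projective. Let $y\in W^{\rm an}$ be the corresponding point. Extend the chart to a morphism $g:\mathcal V\to X$ on a saturated neighbourhood of $y$.

By Lemma 1.4, $y$ is not discrete. So it is a valuation of $\mathbb C(W)$ whose centres $p_l$ are closed points, and it takes a finite value on every nonzero formal germ at $p_l$. In particular, no curve, even formal, passes through all the $p_l$.

Lemma 1.5 gives $u$, $\mathbb D$ and $W^\circ$, with $|u_k|_y<1$, such that $\mathcal V$ contains $(W^\circ)^{\rm an}\cap\{u\in\mathbb D\}$. We may assume that $p_0\notin W^\circ$. Choose $i$ such that all $u_k$ are regular and vanish at $p_i$. For large $l$, the complement of $W^\circ$ near $p_l$ consists of exceptional curves $E$ above $p_i$. Their divisorial valuations lie in $\mathcal V$.

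By Lemmas 1.4 and 2.1, $g$ extends at all but finitely many points of each $E$. On the complex fibre this gives $\gamma_l$. It maps these curves into $D$, because stationary points go to stationary points. So $D\ne\emptyset$.

Suppose that $\gamma_l$ is meromorphic. Then some $\gamma_m$ is holomorphic at $p_m$. Its value there lies in $D$, hence on the section of a closed point $\xi$. The Taylor series of $\gamma_m$ defines a morphism $h$ from a small hybrid polydisc around $p_m$ to $X$, with $h(p_m)=\xi$.

Over $W^\circ$, the maps $h$ and $g$ agree at the complex points of this polydisc, and so, by the flow, at all its archimedean points. These points are dense, since the projection to $[0,1]$ is open. As $y^t\to p_m$, we get $g(y)^t=h(y^t)\to\xi$. This is a contradiction. ∎

*Proof of Theorem 4.1.* Suppose that $S$ is not projective, and let $S'$ be its minimal model. By Lemma 4.5 and (b), $S$ is not Kähler.

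The graph $\Delta$ is nonempty and has Euler characteristic 0, so it contains a loop. Blowing up a disjoint union of smooth curves creates no loop. By (a), $S'$ is therefore of class VII with $b_2>0$, and $\chi(S)=b_2(S)$.

By Lemma 4.4, $S$ contains at least $b_2(S)$ rational curves. Each blow-down removes one curve and lowers $b_2$ by one. So $S'$ contains at least $b_2(S')$ rational curves, and it is a Kato surface by (c).

Suppose that $S'$ is an Enoki surface. Lift the maps $\gamma_l$ compatibly to the universal cover of $S'$, and project to $\mathbb P^1\times\mathbb C$ by (d). By the theorems of Hartogs and Levi, the resulting map $\phi$ is meromorphic. So it is holomorphic at $p_m$ for large $m$, as is its lift to any finite blow-up of the target.

Since $\phi$ has generic rank 2, it is injective on completed local rings. So $\phi_*y$ takes a finite value on each formal curve, and its centres eventually leave both sequences of points in (d). For large $m$, the lift of $\phi$ is thus holomorphic at $p_m$, with value a point that is never blown up. This point is not on the removed curve, because a punctured neighbourhood of $p_m$ avoids that curve. So the map to $S'$ is holomorphic at $p_m$, and $\gamma_m$ is meromorphic. This contradicts Lemma 4.5.

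For the converse, a projective surface is the complex fibre of its analytification. Now let $F=\pi\circ\sigma$ have nilpotent differential. Convergent series define morphisms on small hybrid polydiscs. So $\sigma$ is an open immersion on such a polydisc, and $|F(F(z))|\le C|z|^2$ there. The function
$$\nu(z)=\max\bigl(|z|,\,|F(z)|^{1/\sqrt2}\bigr)$$
satisfies $\nu\circ F\le C'\nu^{\sqrt2}$. For small $r$, the map $F$ therefore sends $\{\nu\le2r\}$ into $\{\nu<r/2\}$.

In the manifold $\pi^{-1}\{\nu<2r\}\setminus\sigma\{\nu\le r/2\}$, identify $\pi^{-1}\{r/2<\nu<2r\}$ with its image under $\sigma\circ\pi$. These two open sets are disjoint and the identification has closed graph, so the quotient is a Hausdorff manifold. It is the image of the compact set $\pi^{-1}\{\nu\le r\}\setminus\sigma\{\nu<r\}$. Its complex fibre is the given Kato surface. ∎

**Corollary 4.6.** *The first assertion of Theorem 4.1 holds for every connected complex fibre of a compact manifold of relative dimension 2 over a ring of integers.*

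*Proof.* Extend scalars to $\mathbb C^{\rm hyb}$ along the corresponding embedding. The induced maps of affine spaces are proper, so the new space is compact. ∎

## 5. Toroidal manifolds

The purpose of this section is to construct compact manifolds over all of $\mathcal M(\mathbb Z)$.

**Definition 5.1.** An *expanding manifold* is a compact connected manifold $P$ with nonempty boundary, with charts to $\mathbb R^n$ whose transition maps lie in $\mathrm{GL}_n(\mathbb Z)$, such that the Euler field $\sum u_i\,\partial/\partial u_i$ points strictly outward along $\partial P$.

**Theorem 5.2.** *Let $P$ be an expanding manifold of dimension $n$. There are a compact space $\overline\Omega\supset P$, homotopy equivalent to $P$, a compact ℤ-manifold $X$ of relative dimension $n$, and a continuous map $X\to\overline\Omega$, such that:*

*i) $X(\mathbb C)$ is connected and $\pi_1(X(\mathbb C))\to\pi_1(\overline\Omega)$ is an isomorphism;*

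*ii) if the Euler field has no zero, then neither $X$ nor any of its trivially valued fibres is Moishezon.*

*Proof.* Attach $\partial P\times[1,\infty)$ to $P$, extending the charts by homotheties, and call the result $\Omega$. The Euler flow embeds $\partial P\times\mathbb R_{>0}$ as an open subset of $\Omega$.

The boundary $\partial P$ is locally modelled on the sphere of rays of $\mathbb R^n$, so rational polyhedra make sense in it. Cover it by finitely many rational simplices. Triangulate their union by the usual induction, subdividing at each step so that the intersection with the next simplex is a common subcomplex. This can be done with rational vertices. After a further subdivision, the cones over all simplices are unimodular [KKMS73, Chapter II].

Complete each cone $[0,\infty)^k\setminus\{0\}$ to $[0,\infty]^k\setminus\{0\}$, and let $\overline\Omega$ be the resulting space. It is compact and Hausdorff, being the union along $\partial P$ of $P$ and a closed part of the completed cone complex.

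Let $\tau$ be a cone of dimension $k$, and complete its generators to a basis of $\mathbb Z^n$. The cones containing $\tau$ project to a complete fan of $\mathbb R^{n-k}$. Consider the points of the completed cones whose coordinates along $\tau$ are positive and whose other coordinates are finite. They form an open set, identified with
$$\{(u,v)\in(-\infty,\infty]^k\times\mathbb R^{n-k}:u_i>\ell_i(v)\ \forall i\}$$
for continuous piecewise linear functions $\ell_i$.

Together with the charts of $\Omega$, these sets give an atlas of $\overline\Omega$ with values in $(-\infty,\infty]^n$. In particular, $\overline\Omega$ is a topological manifold with boundary and interior $\Omega$, so it is homotopy equivalent to $P$.

Near a point with $j$ infinite coordinates, a transition map is an element of $\mathrm{GL}_n(\mathbb Z)$ that matches the $j$ corresponding basis vectors. It induces a monomial isomorphism of the toric schemes $\mathbf A^j\times\mathbf G_m^{n-j}$ over ℤ.

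The map
$$\operatorname{trop}=(-\log|T_i|)_i:\mathbb A^n_{\mathbb Z}\longrightarrow(-\infty,\infty]^n$$
is proper. Glue the preimages of the charts along the monomial isomorphisms. We obtain a ℤ-manifold $X$ with a proper separated map to $\overline\Omega$. So $X$ is compact.

Over $\Omega$, the complex fibre is a bundle of tori $(S^1)^n$. This part is the complement of a divisor, so its fundamental group surjects onto $\pi_1(X(\mathbb C))$. A torus above the interior of a maximal cone lies in a polydisc, so its loops are trivial in $X(\mathbb C)$. We get a surjection $\pi_1(\Omega)\to\pi_1(X(\mathbb C))$ whose composite with the map to $\pi_1(\overline\Omega)$ is bijective. This proves i).

The flow of $X$ lifts the Euler flow. A trajectory that starts above $P$ stays above $P$ as $t\to0$. If the Euler field has no zero, that trajectory has no limit. Such trajectories exist in each trivially valued fibre, and Theorem 2.4 gives ii). ∎

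A finite covering of $\overline\Omega$ pulls back to a finite étale covering of $X$, which is again a compact ℤ-manifold.

## 6. Fundamental groups

We now obtain expanding manifolds from units and from arithmetic groups.

**Proposition 6.1.** *Let $K\subset\mathbb R$ be a number field other than $\mathbb Q$, and $C\subset\mathbb R^m\setminus\{0\}$ an open convex cone. Let $\Gamma\subset\mathrm{GL}_m(\mathcal O_K)$ preserve $C$ and act freely, properly and cocompactly on $C/\mathbb R_{>0}$. There is an expanding manifold of dimension $m[K:\mathbb Q]$, with fundamental group $\Gamma\times\mathbb Z$, on which the Euler field has no zero.*

*Proof.* Write $\mathcal O_K^m\otimes\mathbb R=\mathbb R^m\times\prod_vK_v^m$, where $v$ runs over the other archimedean places. By Dirichlet's theorem, there is a unit $\lambda>1$ such that $|\lambda|_v=\lambda^{a_v}$ with all $a_v<1$.

Choose a smooth $\Gamma$-invariant function $r>0$ on $C$, homogeneous of degree 1. Choose Euclidean or Hermitian norms $\|\cdot\|_c$ on the $K_v^m$ that depend smoothly and $\Gamma$-equivariantly on the ray of $c\in C$. The function
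$$Q(c,w)=\sum_v r(c)^{-2a_v}\|w_v\|_c^2$$
is invariant under $\Gamma\times\lambda^{\mathbb Z}$. Each of its terms is homogeneous of positive degree $2-2a_v$. So $P=\{Q\le1\}/(\Gamma\times\lambda^{\mathbb Z})$ is expanding. It is a disc bundle over the compact manifold $C/(\Gamma\times\lambda^{\mathbb Z})$. ∎

**Corollary 6.2.** *For each $n\ge2$, there is a compact ℤ-manifold of relative dimension $n$ that is not Moishezon and whose complex fibre has fundamental group ℤ.*

*Proof.* Take $m=1$, $\Gamma=1$ and $[K:\mathbb Q]=n$, and apply Theorem 5.2. ∎

For $n=2$, the complex fibres are Inoue–Hirzebruch surfaces, possibly blown up.

For the next example, let $\Gamma\subset G=\mathrm{PSL}_2(\mathbb R)$ be the $(2,4,6)$ triangle group. The closed 3-manifold $\Gamma\backslash G$ has finite first homology [Mil75].

**Proposition 6.3.** *The product of $\Gamma\backslash G$ with a closed 2-disc is an expanding manifold.*

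*Proof.* The $(2,4,6)$ reflection group is the Weyl group of a generalized Cartan matrix of rank 3. So $\Gamma$ preserves a lattice and a rational quadratic form in the 3-dimensional representation of $G$. The space $V$ of binary quartics is the kernel of this form on the symmetric square. Hence $\Gamma$ preserves a lattice in $V$. Consider the map
$$G\times\mathbb R^2\to V,\qquad(g,a,b)\mapsto g\cdot f_{a,b},\qquad f_{a,b}=x^3y+axy^3+by^4.$$

Modulo $xy^3$ and $y^4$, the standard generators of $\mathfrak{sl}_2$ send $f_{a,b}$ to $x^4+3ax^2y^2$, $2x^3y$ and $3x^2y^2$. These are independent, so the map is a local diffeomorphism. It gives charts on $\Gamma\backslash G\times\mathbb R^2$ with transition maps in $\mathrm{GL}_5(\mathbb Z)$.

Let $d_t\in G$ multiply $x$ by $t^{1/2}$ and $y$ by $t^{-1/2}$. Multiplication by $t$ on $V$ lifts to $(g,a,b)\mapsto(gd_t,t^2a,t^3b)$. So $\{a^2+b^2\le1\}$ is expanding. ∎

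Let $Y\to\overline\Omega$ be the associated compact ℤ-manifold. Subgroups of finite index in $\Gamma$ surject onto free groups of every finite rank. So every finite group is the Galois group of an étale covering between finite covers of $Y$ with connected complex fibres.

**Theorem 6.4.** *There is a compact ℤ-manifold of relative dimension 10 whose complex fibre is simply connected and not Moishezon.*

*Proof.* We first construct the Hilbert square of $Y$. The scheme $\mathrm{Hilb}^2(\mathbf A^5_{\mathbb Z})$ is smooth over ℤ, and its analytification maps properly to the symmetric square of $(-\infty,\infty]^5$.

For a chart $U$ of $\overline\Omega$, take the preimage of $\mathrm{Sym}^2U$. For disjoint charts $U$ and $U'$, take $\operatorname{trop}^{-1}(U)\times\operatorname{trop}^{-1}(U')$. These pieces glue, because $\mathrm{Hilb}^2$ is functorial for open immersions and is the free quotient of the square away from the diagonal. We obtain a compact ℤ-manifold $Y^{[2]}$ above $\mathrm{Sym}^2\overline\Omega$.

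Its complex fibre is obtained from $Y(\mathbb C)^2$ by blowing up the diagonal and dividing by the involution. By Armstrong's theorem [Arm68], the quotient of a simply connected manifold by a proper action of a discrete group has as fundamental group that group modulo the elements with fixed points. So both $Y^{[2]}(\mathbb C)$ and $\mathrm{Sym}^2\overline\Omega$ have fundamental group $H_1(\Gamma\backslash G,\mathbb Z)$, compatibly. This group is finite. Pulling back the universal cover of $\mathrm{Sym}^2\overline\Omega$ gives a compact ℤ-manifold $Z$ with $Z(\mathbb C)$ simply connected.

If $Z(\mathbb C)$ were Moishezon, then so would be $Y(\mathbb C)$ and all its finite covers. Consider the cover attached to a torsion-free subgroup of finite index in $\Gamma$. By Theorem 5.2, its $H^1$ is pulled back from the unit tangent bundle of a hyperbolic surface. So $H^1\ne0$, and all cup products of complex classes of degree 1 vanish.

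But a Moishezon manifold with $b_1>0$ has a nonzero closed holomorphic 1-form $\omega$. Pulling back to a projective modification shows that $[\omega\wedge\overline\omega]\ne0$. This is a contradiction. ∎

**Theorem 6.5.** *Let $G$ be a finitely presented group. For some $N\ge1$, there is a smooth proper analytic space of relative dimension 8 over $(\operatorname{Spec}\mathbb Z[1/N])^{\rm an}$ whose complex fibre has fundamental group $G\times\mathbb Z$.*

*Proof.* By [PP12], the reflection group of the right-angled hyperbolic dodecahedron has a subgroup $\Gamma'$ of finite index such that $\Gamma'/\langle\text{torsion}\rangle\simeq G$. This reflection group lies in the Coxeter group $[5,3,4]$. The latter has a Cartan matrix over $\mathcal O_K$ for $K=\mathbb Q(\sqrt5)$, so $\Gamma'\subset\mathrm{GL}_4(\mathcal O_K)$.

Let $\Gamma\subset\Gamma'$ be normal, torsion-free and of finite index, and put $H=\Gamma'/\Gamma$. Apply Proposition 6.1 to the interior of the positive light cone, and then Theorem 5.2. We make all choices equivariant: we average $r$ and the norms, and we subdivide equivariantly a common refinement of the translates of a fine triangulation. Then $H$ acts on the resulting manifold $X$ by locally monomial maps.

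The universal cover of $X(\mathbb C)$ carries a proper action of $\Gamma'\times\mathbb Z$. An element with a fixed point has finite order. Conversely, an element of finite order fixes a point of the cone, and hence the point above it with positive real coordinates. By Armstrong's theorem, $\pi_1(X(\mathbb C)/H)=G\times\mathbb Z$.

It remains to resolve the quotient. Near a point $u\in\overline\Omega$, the stabilizer $H_u$ acts by monomial automorphisms of the toric scheme $T_u$ that models $X$ above $u$. For $u'$ near $u$, the map $T_{u'}/H_{u'}\to T_u/H_u$ is étale at the points above $u'$. By compactness, $X/H$ is glued from finitely many open subsets of the spaces $(T_u/H_u)^{\rm an}$, along isomorphisms induced by finitely many étale correspondences of schemes.

Over $\mathbb Q$, there is a projective resolution of singularities that commutes with étale morphisms [Kol07, Chapter 3]. The resolutions of these finitely many schemes, and their identifications along the correspondences, extend to smooth schemes and isomorphisms over some $\mathbb Z[1/N]$. The cocycle condition holds because it holds on dense open subschemes. Gluing gives a smooth proper space over $(\operatorname{Spec}\mathbb Z[1/N])^{\rm an}$.

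Its complex fibre is a resolution of $X(\mathbb C)/H$. Resolving quotient singularities does not change the fundamental group [Kol93, Theorem 7.8]. ∎

## References

[Arm68] M. A. Armstrong, *The fundamental group of the orbit space of a discontinuous group*, Proc. Cambridge Philos. Soc. 64 (1968).

[Berg23] D. Berger, *Espaces de Berkovich sur ℤ : morphismes étales*, Math. Z. 304 (2023).

[Berk90] V. Berkovich, *Spectral theory and analytic geometry over non-Archimedean fields*, AMS, 1990.

[BHPV04] W. Barth, K. Hulek, C. Peters, A. Van de Ven, *Compact complex surfaces*, Springer, 2004.

[BMP26] F. Bernasconi, G. Martin, Z. Patakfalvi, *On surfaces with smooth projective models over ℤ*, arXiv:2601.13277.

[BO15] L. Battisti, K. Oeljeklaus, *A generalization of Sankaran and LVMB manifolds*, Michigan Math. J. 64 (2015).

[Dlo84] G. Dloussky, *Structure des surfaces de Kato*, Mém. Soc. Math. France 14 (1984).

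[Dol72] A. Dold, *Lectures on algebraic topology*, Springer, 1972.

[DOT03] G. Dloussky, K. Oeljeklaus, M. Toma, *Class VII₀ surfaces with b₂ curves*, Tohoku Math. J. 55 (2003).

[Eno81] I. Enoki, *Surfaces of class VII₀ with curves*, Tohoku Math. J. 33 (1981).

[FFR20] L. Fantini, C. Favre, M. Ruggiero, *Links of sandwiched surface singularities and self-similarity*, Manuscripta Math. 162 (2020).

[Fon85] J.-M. Fontaine, *Il n'y a pas de variété abélienne sur ℤ*, Invent. Math. 81 (1985).

[HL16] E. Hrushovski, F. Loeser, *Non-archimedean tame topology and stably dominated types*, Ann. of Math. Studies 192, 2016.

[Kat78] Ma. Kato, *Compact complex manifolds containing "global" spherical shells I*, Proc. Int. Symp. Algebraic Geometry (Kyoto, 1977), 1978.

[KKMS73] G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, *Toroidal embeddings I*, Lecture Notes in Math. 339, 1973.

[Kol93] J. Kollár, *Shafarevich maps and plurigenera of algebraic varieties*, Invent. Math. 113 (1993).

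[Kol07] J. Kollár, *Lectures on resolution of singularities*, Ann. of Math. Studies 166, 2007.

[KS06] M. Kontsevich, Y. Soibelman, *Affine structures and non-Archimedean analytic spaces*, Progr. Math. 244, 2006.

[LP24] T. Lemanissier, J. Poineau, *Espaces de Berkovich globaux : catégorie, topologie, cohomologie*, Birkhäuser, 2024; arXiv:2010.08858.

[Mil75] J. Milnor, *On the 3-dimensional Brieskorn manifolds M(p,q,r)*, Ann. of Math. Studies 84, 1975.

[OAI26] OpenAI, *Global spherical shells on minimal surfaces of class VII*, preprint, 2026.

[Poi10] J. Poineau, *La droite de Berkovich sur ℤ*, Astérisque 334 (2010).

[Poi25] J. Poineau, *Valuative compactifications of analytic varieties*, arXiv:2503.18643.

[PP12] D. Panov, A. Petrunin, *Telescopic actions*, Geom. Funct. Anal. 22 (2012).

[San89] G. K. Sankaran, *A class of non-Kähler manifolds*, Tohoku Math. J. 41 (1989).

[Siu75] Y.-T. Siu, *Extension of meromorphic maps into Kähler manifolds*, Ann. of Math. 102 (1975).

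[Thu07] A. Thuillier, *Géométrie toroïdale et géométrie analytique non archimédienne*, Manuscripta Math. 123 (2007).

[Tsu87] H. Tsuchihashi, *Certain compact complex manifolds with infinite cyclic fundamental groups*, Tohoku Math. J. 39 (1987).
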